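\documentclass[notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\gld}{\operatorname{gldim}}
\newcommand{\rmod}{\operatorname{mod}}
\newcommand{\smod}{\operatorname{\underline{mod}}}
\newcommand{\Homs}{\operatorname{\underline{Hom}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
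\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{opr}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{On stable equivalences, noncommutative crepant resolutions and the Auslander-Reiten conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Factoring out a system of parameters from a noncommutative crepant resolution of a complete local singularity $Z$ gives a selfinjective algebra $A$. We prove that a selfinjective algebra without semisimple blocks which is stably equivalent of Morita type to $A$ arises in the same way from a noncommutative crepant resolution of the same $Z$. Such an algebra is therefore derived equivalent to $A$ if $\dim Z=3$, and Morita equivalent to $A$ if $\dim Z=2$. The proof carries a deformation across the stable equivalence and recovers the centre from the Galois action on characters. In characteristic zero the same method proves the Auslander-Reiten conjecture, for arbitrary stable equivalences, for reductions of symmetric orders whose characters have large enough Galois orbits. These orders may be singular in codimension one, no grading is assumed, and the Cartan matrix may have any rank.
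\end{abstract}

\section{Introduction}

Two basic questions about a finite dimensional algebra $A$ are which algebras are stably equivalent to it, and whether they all have the same number of non-projective simple modules. A positive answer to the second question is the Auslander-Reiten conjecture \cite{ARS}, which Mart\'inez-Villa reduced to selfinjective algebras \cite{MV}. Antipov and Zvonareva \cite{AZ}, following ideas of Pogorza\l{}y, treated both questions for special biserial algebras, and later showed that Brauer graph algebras are closed under derived equivalence \cite{AZ2}. Brauer graph algebras are now known to be closed under stable equivalence of Morita type, and are classified up to it \cite{CLLX,LCLX}. The conjecture has been verified for selfinjective biserial algebras \cite{Bis}, and for Frobenius-finite and centralizer matrix algebras \cite{XZ}.

For selfinjective algebras of finite type, stable and derived equivalence give the same classification \cite{As}. For wild algebras they need not, as the $2$-blocks of Suzuki groups show \cite{Cl}. Most of the positive results above rest on a classification of modules. A notable exception is the case of $p$-groups \cite{Li}, where the tensor product can be used.

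In this paper we study algebras obtained from an order by reduction modulo the maximal ideal of the base ring. Our main result answers the first question for reductions of noncommutative crepant resolutions \cite{VdB}. The reductions of the resolutions of a fixed singularity $Z$ modulo a fixed system of parameters form a class which is closed under stable equivalence of Morita type, in any dimension and any characteristic (Theorem \ref{closed}). If $\dim Z$ is $2$ or $3$, they form exactly one stable equivalence class of Morita type, and the algebras in it are all derived equivalent (Theorem \ref{derived}). The class contains some Brauer graph algebras, but it also contains many wild algebras, with any number of simple modules.

We then prove the Auslander-Reiten conjecture for reductions of symmetric orders satisfying a numerical condition on Galois orbits of characters (Theorem \ref{AR}). Here the stable equivalence and the second algebra are arbitrary. The theorem applies to the algebras attached in \cite{BIKR} to plane curve singularities with pairwise tangent branches. We do not prove the conjecture in general: our arguments need a deformation to a semisimple algebra, and in particular they do not cover all special biserial algebras.

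Several ingredients come from elsewhere. Orders have been transported along derived equivalences by Eisele \cite{Ei}. The isometry in Lemma \ref{isometry} is due to Brou\'e \cite{Br}, and the use of vectors of norm two in Proposition \ref{orbits} is modelled on the exceptional characters of Brauer and Suzuki. Theorem \ref{derived} uses the derived equivalence of resolutions in dimension three \cite{IR,IW}. Reductions of such resolutions modulo regular sequences are also studied in \cite{En}.

\section{Preliminaries}

We fix an algebraically closed field $\kk$. Modules are finitely generated left modules, and all equivalences are $\kk$-linear. For a finite dimensional algebra $A$ we write $\ell(A)$ for the number of simple modules and $\smod A$ for the stable category, with morphism spaces $\Homs$. If $A$ is selfinjective, then $\smod A$ is triangulated, $\Ext^1_A(X,Y)=\Homs(X,Y[1])$, and $K_0(\smod A)$ is the cokernel of the Cartan matrix.

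\begin{opr}
Selfinjective algebras $A$ and $B$ are stably equivalent of Morita type if there is an $A$-$B$-bimodule $M$, projective on both sides, such that $M\otimes_B-$ induces an equivalence $\smod B\to\smod A$.
\end{opr}

Derived equivalent selfinjective algebras are stably equivalent of Morita type \cite{Ri}.

From now on $(R,\m)$ is a complete local noetherian normal domain with residue field $\kk$ and fraction field $K$. We fix a separable closure $\bar K$ of $K$ and put $\cG=\operatorname{Gal}(\bar K/K)$.

\begin{opr}
An order is an $R$-algebra $\Lambda$ which is free of finite rank over $R$. Its reduction is $\Lambda/\m\Lambda$. It is symmetric if $\Lambda\simeq\Hom_R(\Lambda,R)$ as a bimodule.
\end{opr}

Bimodules over orders are $R$-central. We use the following standard facts without comment. Idempotents, central idempotents and projective modules lift from the reduction. The Krull-Schmidt theorem holds. An $R$-free $\Lambda$-module is projective if its reduction is projective. Every projective $\Lambda$-bimodule is a direct sum of bimodules $\Lambda e\otimes_Re'\Lambda$, where $e,e'$ are idempotents.

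\begin{prop}[see \S 40 of \cite{Re}]\label{hereditary}
A hereditary order over a discrete valuation ring $O$ in a separable algebra contains every central element of that algebra which is integral over $O$.
\end{prop}

\begin{opr}[\cite{VdB,IW}]
Let $Z$ be a complete local normal Cohen-Macaulay domain. A noncommutative crepant resolution (NCCR) of $Z$ is an algebra $\Lambda=\End_Z(N)$, with $N\neq0$ reflexive, such that $\Lambda$ is a maximal Cohen-Macaulay $Z$-module and $\gld\Lambda_\q=\dim Z_\q$ for all primes $\q$ of $Z$.
\end{opr}

\begin{prop}[\cite{IW}]\label{IW}
Let $\Lambda$ and $\Gamma$ be NCCRs of $Z$.

(1) A $\Lambda$-module which is maximal Cohen-Macaulay over $Z$ is projective.

(2) If $\dim Z\in\{2,3\}$, there is a tilting $\Lambda$-module $T$ of projective dimension at most $\dim Z-2$ with $\End_\Lambda(T)^{\op}\simeq\Gamma$ as $Z$-algebras.
\end{prop}

\section{Stable equivalences}\label{stable}

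In this section $A$ is a connected selfinjective algebra which is not semisimple, $B$ is a selfinjective algebra without semisimple blocks, and $M$ gives a stable equivalence of Morita type between them. Thus neither algebra has a simple projective module. Put $M^*=\Hom_A(M,A)$.

The algebra $B$ is connected. Otherwise $\smod A$ would be a product of two non-zero triangulated categories. This is impossible, since the simple $A$-modules generate $\smod A$ and are linked to each other by non-split extensions.

The next lemma is well known.

\begin{lem}\label{unit}
There are exact sequences of bimodules
$$0\to B\to M^*\otimes_AM\to Q\to0,\qquad 0\to P\to M\otimes_BM^*\to A\to0,$$
given by the unit and the counit of adjunction, in which $P$ and $Q$ are projective bimodules. The bimodule $M^*$ is projective on both sides.
\end{lem}

\begin{proof}
The functor $G=M^*\otimes_A-$ is exact, and it is right adjoint to the exact functor $F=M\otimes_B-$. So $G$ preserves injective modules, that is, projective modules. Hence $M^*$ is projective on both sides and the adjunction passes to the stable categories, where the unit and the counit become isomorphisms. Neither functor kills a simple module, so both are faithful. Thus the unit is injective and the counit is surjective on every module.

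It follows that $\Tor_1^B(Q,U)=0$ and that $Q\otimes_BU$ is projective for every $B$-module $U$. For a simple left module $U$ and a simple right module $U'$ we get
$$\Tor_1^{B\otimes B^{\op}}(Q,U\otimes_\kk U')\simeq\Tor_1^B(U',Q\otimes_BU)=0,$$
so $Q$ is a projective bimodule. The second sequence splits as a sequence of right modules, and the same argument applies to $P$.
\end{proof}

\begin{prop}\label{lift}
Let $\Lambda$ be an order with reduction $A$. There are an order $\Gamma$ with reduction $B$ and a $\Lambda$-$\Gamma$-bimodule $\wt M$ with reduction $M$ such that $\wt M$ and $\wt M^*=\Hom_\Lambda(\wt M,\Lambda)$ are projective on both sides, and there are exact sequences
$$0\to \Gamma\to \wt M^*\otimes_\Lambda\wt M\to \wt Q\to0,\qquad 0\to \wt P\to \wt M\otimes_\Gamma\wt M^*\to \Lambda\to0$$
in which $\wt P$ and $\wt Q$ are projective bimodules.
\end{prop}

\begin{proof}
Let $\wt M$ be the projective $\Lambda$-module with reduction $M$, and put $\wt E=\End_\Lambda(\wt M)^{\op}=\wt M^*\otimes_\Lambda\wt M$. This order has reduction $E=M^*\otimes_AM$, which contains $B$ with quotient $Q$. We construct compatible subalgebras $\Gamma_j\subset\wt E/\m^j\wt E$ which are direct summands as $R$-modules, starting with $\Gamma_1=B$.

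Given $\Gamma_j$, choose an $R$-direct summand $V\subset\wt E/\m^{j+1}\wt E$ which lifts $\Gamma_j$ and contains $1$. Put $W=\m^j/\m^{j+1}$. For $a,b\in V$, the class of $ab$ modulo $V$ lies in $W\otimes_\kk Q$ and depends only on the images $\bar a,\bar b\in B$. Denote it by $c(\bar a,\bar b)$. Associativity of $\wt E$ says that $c$ is a Hochschild $2$-cocycle of $B$ with values in $W\otimes Q$.

Since $B\otimes B^{\op}$ is selfinjective, $Q$ is an injective bimodule. Hence there is a linear map $\theta:B\to W\otimes Q$ with
$$c(\bar a,\bar b)=\theta(\bar a\bar b)-\bar a\,\theta(\bar b)-\theta(\bar a)\,\bar b.$$
From $c(1,1)=0$ we get $\theta(1)=0$. Lift $\theta$ to a linear map $\theta':B\to W\otimes E$ with $\theta'(1)=0$, and put $\Gamma_{j+1}=\{a+\theta'(\bar a)\mid a\in V\}$. This direct summand lifts $\Gamma_j$ and contains both $1$ and $W\otimes B$. By the displayed formula it is closed under multiplication.

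Let $\Gamma=\varprojlim\Gamma_j\subset\wt E$. It is an order with reduction $B$, it acts on $\wt M$ from the right, and $\wt Q=\wt E/\Gamma$ is $R$-free. The counit is surjective by Nakayama's lemma. The remaining modules in the statement are $R$-free, and their reductions have the required projectivity by Lemma \ref{unit}.
\end{proof}

We keep $\Lambda$, $\Gamma$ and $\wt M$ for the rest of the section.

\begin{lem}\label{inherit}
(1) For a commutative noetherian $R$-algebra $R'$ we have $\gld(\Gamma\otimes_RR')\leq\gld(\Lambda\otimes_RR')$.

(2) If $\Lambda$ is symmetric, so is $\Gamma$.

(3) The number $\ell(\Lambda\otimes_R\kappa)-\ell(\Gamma\otimes_R\kappa)$ is the same for all homomorphisms from $R$ to a field $\kappa$.
\end{lem}

\begin{proof}
(1) We have $\wt E\simeq\Gamma\oplus\wt Q$ as bimodules, and this persists after base change. So every module $U$ is a summand of $\wt M^*\otimes_\Lambda(\wt M\otimes_\Gamma U)$. The functor $\wt M^*\otimes_\Lambda-$ is exact and preserves projectives, which gives the bound.

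(2) Write $(-)^\vee=\Hom_R(-,R)$. The order $\wt E$ is an idempotent subalgebra of a matrix algebra over $\Lambda$, so it is symmetric. Hence $\Gamma\oplus\wt Q\simeq\Gamma^\vee\oplus\wt Q^\vee$ as $\Gamma$-bimodules. The bimodule $\wt Q^\vee$ is projective, because its reduction is. The bimodule $\Gamma$ is indecomposable and not projective. So it is a summand of $\Gamma^\vee$, which has the same rank.

(3) After base change to $\kappa$, the bimodules $\wt M$ and $\wt M^*$ induce maps between the Grothendieck groups of the two module categories. Their composites are $1+q$ and $1+p$, where $q$ and $p$ are induced by $\wt Q$ and $\wt P$. The two composites have the same trace, so
$$\ell(\Lambda\otimes\kappa)-\ell(\Gamma\otimes\kappa)=\operatorname{tr}q-\operatorname{tr}p.$$
The bimodule $\Gamma e\otimes_Re'\Gamma$ induces the map $[U]\mapsto\dim_\kappa(e'U)\,[\Gamma e\otimes\kappa]$. Its trace is $\operatorname{rank}_Re'\Gamma e$, which does not depend on $\kappa$. The same holds over $\Lambda$.
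\end{proof}

Assume now that $\Lambda_K=\Lambda\otimes_RK$ is a separable $K$-algebra. By Lemma \ref{inherit}(1), applied to an algebraic closure of $K$, so is $\Gamma_K$.

Let $\Irr\Lambda$ be the set of characters of the simple $\Lambda\otimes_R\bar K$-modules. As a $\cG$-set it is the set of $K$-algebra maps from the centre of $\Lambda_K$ to $\bar K$. So the orbits correspond to the simple factors of $\Lambda_K$, and by Galois theory each orbit, as a $\cG$-set, determines the centre of its factor.

We give $\ZZ\Irr\Lambda$ the scalar product for which $\Irr\Lambda$ is orthonormal. Let $\cP_\Lambda$ be the subgroup spanned by the classes $[\Lambda e]$ of projective $\Lambda$-modules, and let $\cL_\Lambda$ be its orthogonal complement in $\ZZ\Irr\Lambda$. The elements of $\cP_\Lambda$ are fixed by $\cG$. The Gram matrix of the classes of the indecomposable projectives is the Cartan matrix of $A$.

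\begin{lem}[compare to \cite{Br}]\label{isometry}
The bimodule $\wt M$ induces a $\cG$-equivariant isometry $\varphi$ of $\cL_\Gamma$ onto $\cL_\Lambda$.
\end{lem}

\begin{proof}
The bimodules $\wt M$ and $\wt M^*$ induce mutually adjoint $\cG$-equivariant maps $\varphi:\ZZ\Irr\Gamma\to\ZZ\Irr\Lambda$ and $\varphi^t$. Both preserve the subgroups $\cP$, so by adjointness both preserve the subgroups $\cL$. The bimodule $\Gamma e\otimes_Re'\Gamma$ acts by $v\mapsto\langle[\Gamma e'],v\rangle[\Gamma e]$, which is zero on $\cL_\Gamma$. Thus $\varphi^t\varphi=1$ on $\cL_\Gamma$, and in the same way $\varphi\varphi^t=1$ on $\cL_\Lambda$.
\end{proof}

\begin{prop}\label{orbits}
The $\cG$-orbits with at least two elements in $\Irr\Lambda$ and in $\Irr\Gamma$ can be listed as $O_1,\dots,O_r$ and $O'_1,\dots,O'_r$ in such a way that there are isomorphisms of $\cG$-sets $\pi_i:O_i'\to O_i$ and signs $\varepsilon_i$ with
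$$\varphi(\psi-\psi')=\varepsilon_i\big(\pi_i(\psi)-\pi_i(\psi')\big)\quad\text{for all }\psi,\psi'\in O_i'.$$
\end{prop}

\begin{proof}
Let $N\subset\QQ\Irr\Lambda$ be the space of vectors whose coordinates sum to zero on every orbit. It is the orthogonal complement of the $\cG$-invariants, so it lies in $\QQ\cL_\Lambda$, and $\QQ\cL_\Lambda=N\oplus\QQ\cL_\Lambda^{\cG}$. Therefore the vectors of norm $2$ in $\cL_\Lambda$ which are orthogonal to $\cL_\Lambda^\cG$ are exactly the differences of two distinct characters from one orbit. They form a root system, with one component of type $A_{s-1}$ for each orbit of size $s\geq2$.

The same holds for $\Gamma$. By Lemma \ref{isometry}, $\varphi$ is an isomorphism between the two root systems, so it matches their components. On a component of type $A_{s-1}$ it is given by a sign and a bijection of the underlying sets of size $s$. These are unique if $s\geq3$. If $s=2$, they are unique once we take the sign to be $+$. Uniqueness and the equivariance of $\varphi$ show that the bijection is equivariant.
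\end{proof}

\section{Noncommutative crepant resolutions}

In this section $Z$ is a complete local normal Cohen-Macaulay domain of dimension $d\geq2$ which is a $\kk$-algebra with residue field $\kk$. We denote its fraction field by $L$. Let $\xx=(x_1,\dots,x_d)$ be a system of parameters which does not generate the maximal ideal of $Z$. Let $\Lambda$ be an NCCR of $Z$, and put
$$A=\Lambda/\xx\Lambda,\qquad R=\kk[[x_1,\dots,x_d]]\subset Z.$$
Maximal Cohen-Macaulay $Z$-modules are $R$-free, so $\Lambda$ is an order with reduction $A$.

\begin{lem}\label{separable}
The algebra $A$ is selfinjective, connected and not semisimple. After multiplying the $x_i$ by units of $Z$, we may assume that $L/K$ is separable.
\end{lem}

\begin{proof}
By Proposition \ref{IW}(1), $\Hom_R(\Lambda,R)$ is a projective $\Lambda$-module, so $A$ is selfinjective. It is connected because the centre $Z$ of $\Lambda$ is a domain. If $A$ were a matrix algebra over $\kk$, then $\Lambda$ would be a matrix algebra over $R$ and $Z=R$, which we have excluded.

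Suppose that $\operatorname{char}\kk=p>0$. Since $L/K$ is finite, $[L:L^p]=[K:K^p]=p^d$, so $\Omega_{L/\kk}$ has dimension $d$ over $L$. It is spanned by the $dz$ with $z$ in the maximal ideal of $Z$. Suppose that $dx_1,\dots,dx_{i-1}$ are independent and $dx_i$ lies in their span. Choose such a $z$ with $dz$ outside the span. Then $d((1+z)x_i)=(1+z)\,dx_i+x_i\,dz$ is also outside it, and we replace $x_i$ by $(1+z)x_i$. In the end the $dx_i$ form a basis. For the new field $K$ we then have $\Omega_{L/K}=0$, so $L/K$ is separable.
\end{proof}

\begin{thm}\label{closed}
Let $B$ be a selfinjective algebra without semisimple blocks which is stably equivalent of Morita type to $\Lambda/\xx\Lambda$. Then $B\simeq\Gamma/\xx\Gamma$ for some NCCR $\Gamma$ of $Z$.
\end{thm}

\begin{proof}
By Lemma \ref{separable}, all of Section \ref{stable} applies. Let $\Gamma$ be the order from Proposition \ref{lift}. We show in four steps that it is an NCCR of $Z$. By Lemma \ref{inherit}(1),
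\begin{equation}\label{gldim}
\gld\Gamma_\p\leq\gld\Lambda_\p=\operatorname{ht}\p\quad\text{for every prime $\p$ of $R$.}
\end{equation}

\emph{Step 1: the centre of $\Gamma$ is $Z$.} Since $\Gamma$ is $R$-free, it is the intersection of the $\Gamma_\p$ with $\operatorname{ht}\p=1$. These are hereditary. By Proposition \ref{hereditary}, the centre of $\Gamma$ is the integral closure of $R$ in the centre $L'$ of $\Gamma_K$. As $B$ is connected, $L'$ is a field, and $\Irr\Gamma$ is a single orbit.

The set $\Irr\Lambda$ is a single orbit of size $s=[L:K]$, and $s\geq2$ because $Z\neq R$. By Proposition \ref{orbits} the two orbits are isomorphic $\cG$-sets, so $L'\simeq L$ over $K$. We identify these fields. The centre of $\Gamma$ is then the integral closure of $R$ in $L$, which is $Z$.

\emph{Step 2: $\Gamma_K$ is a matrix algebra over $L$.} Let $g$ be the index of the central simple $L$-algebra $\Gamma_K$. Its simple module has class $g\sigma$, where $\sigma$ is the sum of all elements of $\Irr\Gamma$. Hence the indecomposable projective $\Gamma$-modules have classes $r_ag\sigma$ with $r_a\in\ZZ$. A $\Gamma$-lattice in the simple module has a finite projective resolution by (\ref{gldim}). So $g\sigma\in\cP_\Gamma$, and the $r_a$ have greatest common divisor $1$.

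The Cartan matrix of $B$ is $(sg^2r_ar_b)_{a,b}$, and the torsion subgroup of its cokernel has order $sg^2$. The same computation for $\Lambda$, which has index $1$, gives order $s$. Since $K_0(\smod A)\simeq K_0(\smod B)$, we get $g=1$. We write $\Gamma_K=\End_L(L^h)$.

\emph{Step 3: $\Gamma_\q\simeq M_h(Z_\q)$ for every prime $\q$ of $Z$ of height one.} Let $\p=\q\cap R$, and let $\kappa$ be the residue field of $R_\p$. As $\ell(\Lambda_K)=\ell(\Gamma_K)=1$, Lemma \ref{inherit}(3) gives $\ell(\Gamma\otimes\kappa)=\ell(\Lambda\otimes\kappa)$. A reflexive $Z$-module is free in codimension one, so $\ell(\Lambda\otimes\kappa)$ is the number of primes of $Z$ over $\p$. Each of these primes supports at least one simple $\Gamma\otimes\kappa$-module, and therefore exactly one.

So $\Gamma_\q$ is a semilocal ring with one simple module. Projective $\Gamma_\q$-modules are determined by their tops, and hence by their ranks. Let $V$ be a $\Gamma_\q$-lattice in $L^h$. It is projective because $\Gamma_\q$ is hereditary. Thus $\Gamma_\q\simeq V^h$ as a module. Since $\End_{\Gamma_\q}(V)=Z_\q$, this gives $\Gamma_\q\simeq M_h(Z_\q)$.

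\emph{Step 4: conclusion.} Let $N'$ be the reflexive hull over $Z$ of a $\Gamma$-lattice in $L^h$. The inclusion $\Gamma\subset\End_Z(N')$ is a map of reflexive $Z$-modules. By Step 3, $\Gamma_\q$ is a maximal order for every $\q$ of height one, so the inclusion is an equality in codimension one. Hence $\Gamma=\End_Z(N')$.

Being $R$-free, $\Gamma$ is maximal Cohen-Macaulay. For any prime $\q$ of $Z$, (\ref{gldim}) gives $\gld\Gamma_\q\leq\operatorname{ht}(\q\cap R)=\dim Z_\q$. The Koszul complex on a system of parameters of $Z_\q$ gives the opposite inequality. So $\Gamma$ is an NCCR of $Z$, and $B\simeq\Gamma/\m\Gamma=\Gamma/\xx\Gamma$.
\end{proof}

\begin{thm}\label{derived}
Suppose that $d\in\{2,3\}$, and let $A=\Lambda/\xx\Lambda$. For a selfinjective algebra $B$ without semisimple blocks the following are equivalent:

(a) $B$ is stably equivalent of Morita type to $A$;

(b) $B$ is derived equivalent to $A$;

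(c) $B\simeq\Gamma/\xx\Gamma$ for an NCCR $\Gamma$ of $Z$.

\noindent If $d=2$, these conditions hold if and only if $B$ is Morita equivalent to $A$.
\end{thm}

\begin{proof}
The implication (b)$\Rightarrow$(a) is in \cite{Ri}, and (a)$\Rightarrow$(c) is Theorem \ref{closed}. Assume (c). Let $T$ be the tilting module from Proposition \ref{IW}(2), and let $\bar T$ be the reduction modulo $\xx$ of a finite projective resolution of $T$. Since $\Lambda$ lies in the thick subcategory generated by $T$, the module $A$ lies in the one generated by $\bar T$. Since $\Gamma$ is $R$-free,
$$\mathbf{R}\!\Hom_A(\bar T,\bar T)\simeq\mathbf{R}\!\Hom_\Lambda(T,T)\otimes^{\mathbf L}_R\kk\simeq(\Gamma/\xx\Gamma)^{\op}.$$
So $\bar T$ is a tilting complex, and it gives (b). If $d=2$, then $T$ is a progenerator, and so is $\bar T$.
\end{proof}

\begin{cor}\label{skew}
Let $d\in\{2,3\}$. Let $G\subset GL_d(\kk)$ be a finite group without pseudo-reflections whose order is invertible in $\kk$, acting on $S=\kk[[y_1,\dots,y_d]]$. Let $\xx$ be a system of parameters of $S^G$, and suppose that $A=(S/\xx S)\rtimes G$ is not semisimple. Then a selfinjective algebra without semisimple blocks which is stably equivalent of Morita type to $A$ is derived equivalent to $A$. For $d=2$ it is Morita equivalent to $A$.
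\end{cor}

\begin{proof}
By Auslander's theorem $S\rtimes G\simeq\End_{S^G}(S)$, and this is an NCCR of $S^G$ \cite{VdB}. If $\xx$ generated the maximal ideal of $S^G$, then $S^G$ would be regular, $G$ would be trivial and $A$ would be $\kk$. So Theorem \ref{derived} applies.
\end{proof}

\begin{rem}
For the cyclic group of order $n$ acting diagonally in $SL_2$ and $\xx=(y_1y_2,\,y_1^{mn}-y_2^{mn})$ with $mn\geq2$, the algebra $A$ is a Brauer graph algebra. If $d=3$ and the $x_i$ have no linear terms, then $A$ is wild. The $x_i$ need not be homogeneous. Theorem \ref{derived} does not claim that the given stable equivalence itself lifts to a derived equivalence.
\end{rem}

\section{Auslander-Reiten conjecture}

An arbitrary stable equivalence need not come from a bimodule. We first replace it by one that does and has the same effect on simple modules.

\begin{opr}[see \cite{KL}]
Let $A$ be selfinjective. Modules $X_1,\dots,X_m$ form a simple-minded system if $\dim\Homs(X_i,X_j)=\delta_{ij}$ and every object of $\smod A$ is an iterated extension of the $X_i$.
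\end{opr}

\begin{lem}[compare to \cite{KL}]\label{sms}
Let $A$ be selfinjective, let $B'$ be any finite dimensional algebra, and let $\Phi:\smod B'\to\smod A$ be an equivalence. The images of the non-projective simple $B'$-modules form a simple-minded system.
\end{lem}

\begin{proof}
The condition on morphisms is clear. Let $Y\neq0$ be a $B'$-module without projective summands. We show by induction on its length that $\Phi Y$ is an iterated extension of these images.

Choose a surjection $q:Y\to U$ with $U$ simple. If $q$ factored through a projective, then $Y$ would map onto the projective cover of $U$, which is impossible. So $q$ is non-zero in $\smod B'$, and $\ker q$ is a weak kernel of it there. Take a triangle
$$\Phi U[-1]\xrightarrow{\ w\ }C\longrightarrow\Phi Y\xrightarrow{\Phi q}\Phi U.$$
Since $\Phi q\neq0$ and $\Phi U$ is indecomposable, $w$ is a radical morphism. Both $C$ and $\Phi(\ker q)$ are weak kernels of $\Phi q$. This gives an endomorphism $e$ of $C$ which factors through $\Phi(\ker q)$ and for which $1-e$ factors through $w$. Then $e$ is invertible. So $C\simeq\Phi Y'$ for a summand $Y'$ of $\ker q$ without projective summands, and the induction hypothesis applies.
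\end{proof}

The following construction is a form of Laudal's noncommutative deformation of a family of modules \cite{La}.

\begin{prop}\label{realize}
Let $X_1,\dots,X_m$ be a simple-minded system over a selfinjective algebra $A$. There are a selfinjective algebra $B$ without semisimple blocks and a stable equivalence of Morita type $\smod B\to\smod A$ which sends the simple $B$-modules to $X_1,\dots,X_m$.
\end{prop}

\begin{proof}
Let $(C^\bullet_{ij},\partial)$ be the normalized Hochschild complex of $A$ with coefficients in $\Hom_\kk(X_j,X_i)$. It computes $\Ext_A^\bullet(X_j,X_i)$. Choose a complement $W_{ij}$ to $\partial C^0_{ij}$ in $C^1_{ij}$.

We define a category $\cA$. An object is a tuple $V=(V_1,\dots,V_m)$ of finite dimensional spaces together with an $A$-module structure on $FV=\bigoplus X_i\otimes V_i$. We require that this structure differ from the direct sum structure by an element
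$$\delta_V\in\bigoplus W_{ij}\otimes\Hom_\kk(V_j,V_i),$$
and that $V$ have a finite filtration by tuples of subspaces which $\delta_V$ strictly lowers. Morphisms are tuples of linear maps which induce $A$-module maps.

After choosing bases of the $W_{ij}$, we see that $\cA$ is the category of nilpotent representations of a quiver, subject to the relations that express the module axiom. So $\cA$ is an abelian length category with simple objects $T_1,\dots,T_m$. The functor $F:\cA\to\rmod A$ is exact, and $FT_i=X_i$. Consider the maps
$$\alpha:\Hom_\cA(U,V)\to\Homs(FU,FV),\qquad\beta:\Ext^1_\cA(U,V)\to\Ext^1_A(FU,FV).$$

We first show that $\beta$ is surjective. An extension of $FU$ by $FV$ is given by a cocycle in $\bigoplus C^1_{ij}\otimes\Hom(U_j,V_i)$, for the differential $\partial$ twisted by $\delta_U$ and $\delta_V$. The untwisted differential maps $\bigoplus C^0_{ij}\otimes\Hom(U_j,V_i)$ onto $\bigoplus(C^1_{ij}/W_{ij})\otimes\Hom(U_j,V_i)$. It does so on each layer of the finite filtration induced by those of $U$ and $V$, while the twisting terms strictly lower that filtration. So the twisted differential is surjective onto this quotient too. Hence the cocycle can be chosen in $\bigoplus W_{ij}\otimes\Hom(U_j,V_i)$, and then it defines an extension in $\cA$.

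Next, $\alpha$ is surjective and $\beta$ is injective. For $U=T_j$ and $V=T_i$, the first claim holds by assumption. The second holds because $\Ext^1_\cA(T_j,T_i)$ is the space of cocycles in $W_{ij}$. The two claims pass together to extensions in either variable, by the four lemma applied to the six-term exact sequences. So $\beta$ is always bijective.

It follows that the essential image of $\cA$ in $\smod A$ is closed under extensions, and so it is all of $\smod A$. Choose $U_i$ with $FU_i\simeq X_i[-1]$. An isomorphism $X_i\simeq FU_i[1]$ corresponds under $\beta$ to an extension
$$0\to U_i\to P_i\to T_i\to0$$
in which $FP_i$ is a projective $A$-module. Since $\beta$ is injective, $P_i$ is both projective and injective in $\cA$. Thus $P=\bigoplus P_i$ is a projective generator, and $\cA\simeq\rmod B$ for the selfinjective algebra $B=\End(P)^{\op}$.

Under this equivalence $F=M\otimes_B-$ with $M=FP$. This bimodule is projective over $A$, and it is projective over $B$ because $F$ is exact. The induced triangle functor $\smod B\to\smod A$ is dense and bijective on $\Ext^1$, so it is an equivalence. No $T_i$ is projective, since $X_i\neq0$ in $\smod A$.
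\end{proof}

Koenig and Liu \cite{KL} ask for which algebras the stable self-equivalences act transitively on simple-minded systems. Proposition \ref{realize} and Theorem \ref{derived} give the following.

\begin{cor}
Let $A$ be as in Theorem \ref{derived}. Up to a stable self-equivalence of Morita type, every simple-minded system over $A$ is the image of the simple modules of some algebra under a derived equivalence. If $d=2$, the stable self-equivalences of Morita type act transitively on simple-minded systems.
\end{cor}

From now on $\operatorname{char}\kk=0$, so that $\QQ\subset R$.

\begin{lem}\label{support}
Let $\Gamma$ be a symmetric order such that $\Gamma_K$ is semisimple, and suppose that its reduction is connected and not semisimple. Then no $\psi\in\Irr\Gamma$ is orthogonal to $\cL_\Gamma$.
\end{lem}

\begin{proof}
Let $t:\Gamma\to R$ be a symmetrizing form, and write $t=\sum_\chi t_\chi\chi$ with $t_\chi\in\bar K$. For an idempotent $e\in\Gamma$ we have $\sum_\chi t_\chi\langle[\Gamma e],\chi\rangle=t(e)\in R$.

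Suppose that $\psi$ is orthogonal to $\cL_\Gamma$. Then $\psi\in\QQ\cP_\Gamma$, so $t_\psi\in R$ and $\psi$ is fixed by $\cG$. Hence the central idempotent $e_\psi$ lies in $\Gamma_K$. The values of $\psi$ on $\Gamma$ lie in $K$ and are integral over $R$, so they lie in $R$. Thus $t(e_\psi a)=t_\psi\psi(a)\in R$ for all $a\in\Gamma$, and self-duality gives $e_\psi\in\Gamma$.

By connectedness $e_\psi=1$. So $t$ is $t_\psi/\psi(1)$ times the trace of the regular representation. The reduction of $t$ then vanishes on the radical of $\Gamma/\m\Gamma$. As it is non-degenerate, that radical is zero, a contradiction.
\end{proof}

Let $\Lambda$ be an order with $\Lambda_K$ semisimple. Let $O_1,\dots,O_r$ be all the $\cG$-orbits in $\Irr\Lambda$. Put $s_i=|O_i|$, which is the degree over $K$ of the centre of the $i$-th simple factor of $\Lambda_K$. Let $e_1,\dots,e_n$ represent the primitive idempotents of $\Lambda$ up to conjugacy. The vector of decomposition numbers
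$$d_i=(\chi(e_1),\dots,\chi(e_n))\in\ZZ^n,\qquad\chi\in O_i,$$
depends only on $i$.

\begin{thm}\label{AR}
Let $\operatorname{char}\kk=0$, and let $A$ be the reduction of a symmetric order $\Lambda$ with $\Lambda_K$ semisimple. Suppose that the space of $\QQ$-linear relations among $d_1,\dots,d_r$ is spanned by integer relations $\sum a_id_i=0$ satisfying
$$2|a_i|\leq s_i\quad\text{for all }i.$$
Then every finite dimensional algebra stably equivalent to $A$ has the same number of non-projective simple modules as $A$.
\end{thm}

The condition holds, for example, if $\Lambda$ is prime, since then there are no relations.

\begin{proof}
By Lemma \ref{sms} it is enough to count the members of a simple-minded system over $A$. Such a system splits according to the blocks of $A$, and the hypothesis passes to the blocks of $\Lambda$. So we may assume that $A$ is connected and not semisimple. Take $B$ from Proposition \ref{realize} and $\Gamma$ from Proposition \ref{lift}. By Lemma \ref{inherit}, $\Gamma$ is symmetric, $\Gamma_K$ is semisimple, and
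$$\ell(A)-\ell(B)=|\Irr\Lambda|-|\Irr\Gamma|.$$

A vector of $\ZZ\Irr\Lambda$ lies in $\cL_\Lambda$ exactly when its coordinate sums $a_i$ over the orbits satisfy $\sum a_id_i=0$. If some $s_i$ were $1$, the hypothesis would give $a_i=0$ in every relation, contrary to Lemma \ref{support}. So all $s_i\geq2$. By Proposition \ref{orbits}, $\Irr\Gamma$ consists of orbits $O_i'$ of the same sizes $s_i$ and a set $O_0'$ of fixed characters. It remains to show that $O_0'$ is empty.

Let $(a_i)$ be one of the spanning relations. Choose $v\in\cL_\Lambda$ which, on each $O_i$, has $|a_i|$ coordinates equal to the sign of $a_i$ and all other coordinates zero. Then $\langle v,v\rangle=\sum|a_i|$. Put $w=\varphi^{-1}(v)$. For $\psi,\psi'\in O_i'$ we have
$$\langle w,\psi-\psi'\rangle=\varepsilon_i\langle v,\pi_i(\psi)-\pi_i(\psi')\rangle.$$
So, up to a common sign, the coordinates of $w$ on $O_i'$ are $1+m_i$, taken $|a_i|$ times, and $m_i$, taken $s_i-|a_i|$ times, for some integer $m_i$. The sum of their squares is
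$$|a_i|(1+m_i)^2+(s_i-|a_i|)m_i^2\geq|a_i|\big((1+m_i)^2+m_i^2\big)\geq|a_i|.$$
Since $\langle w,w\rangle=\sum|a_i|$, the vector $w$ vanishes on $O_0'$.

These vectors $v$, together with the differences of characters within an orbit, span $\QQ\cL_\Lambda$. The preimages of those differences also vanish on $O_0'$, by Proposition \ref{orbits}. Hence every element of $O_0'$ is orthogonal to $\cL_\Gamma$. By Lemma \ref{support}, $O_0'$ is empty.
\end{proof}

We finish with a family whose Cartan matrices are non-singular and of any size. Let $S=\kk[[x,y]]$, and let $f_0,\dots,f_n$ be pairwise coprime non-zero elements of its maximal ideal. Put
$$s_{ij}=\dim S/(f_i,f_j),\qquad u_a=f_0\cdots f_{a-1},\qquad v_a=f_a\cdots f_n\qquad(1\leq a\leq n).$$
Let $H\subset M_n(S)$ be the subring of matrices whose $(a,b)$ entry is divisible by $u_b/u_a$ whenever $a<b$. The matrices whose $(a,b)$ entry lies in $(u_b,v_a)$ for all $a,b$ form an ideal $I$ of $H$. Put
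$$A(f_0,\dots,f_n)=H/I.$$
Its $(a,b)$ component is isomorphic to $S/(u_{\min(a,b)},v_{\max(a,b)})$. When the $f_i$ define smooth branches, these algebras are the stable endomorphism algebras of cluster tilting modules over the curve $f_0\cdots f_n=0$ studied in \cite{BIKR}. We do not need this interpretation.

\begin{cor}
Let $\operatorname{char}\kk=0$ and suppose that $s_{ij}\geq2$ for all $i<j$. Then every finite dimensional algebra stably equivalent to $A(f_0,\dots,f_n)$ has exactly $n$ non-projective simple modules.
\end{cor}

\begin{proof}
Let $R=\kk[[t_0,\dots,t_n]]$. Repeat the construction with $\wt S=R[[x,y]]$ in place of $S$ and $f_i-t_i$ in place of $f_i$, keeping the notation $u_a,v_a$. For $a\leq b$, the ring $\wt S/(u_a,v_b)$ is a complete intersection which is finite and free over $R$. So we obtain an order $\Lambda$ with reduction $A(f_0,\dots,f_n)$.

Using the relative Grothendieck residue \cite{SS}, define
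$$t\big((m_{ab})\big)=\sum_a\Res\begin{bmatrix}m_{aa}\,dx\,dy\\ u_a,\ v_a\end{bmatrix}.$$
Let $a\leq b$ and $z=u_b/u_a=v_a/v_b$. For $c\in\wt S$, the transformation law for residues gives
$$\Res\begin{bmatrix}zc\,dx\,dy\\ u_a,\ v_a\end{bmatrix}=\Res\begin{bmatrix}c\,dx\,dy\\ u_a,\ v_b\end{bmatrix}=\Res\begin{bmatrix}zc\,dx\,dy\\ u_b,\ v_b\end{bmatrix}.$$
So $t$ is a trace form. It pairs the components $(a,b)$ and $(b,a)$ by the residue pairing on $\wt S/(u_a,v_b)$, which is perfect. Thus $\Lambda$ is symmetric.

For $i<j$, the ring $\wt S/(f_i-t_i,f_j-t_j)$ is a power series ring, free of rank $s_{ij}$ over $R$. Let $L_{ij}$ be its fraction field. The elements $f_l-t_l$ with $l\neq i,j$ are non-zero in $L_{ij}$. It follows that
$$\Lambda_K\simeq\prod_{i<j}M_{j-i}(L_{ij}),$$
where the factor $(i,j)$ has as decomposition vector $d_{ij}$ the indicator vector of $\{i+1,\dots,j\}$. The relations among these vectors are spanned by $d_{ij}+d_{jl}-d_{il}=0$ for $i<j<l$. Their coefficients are $0$ and $\pm1$, so Theorem \ref{AR} applies.

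Finally, the diagonal components $S/(u_a,v_a)$ are local of dimension at least two, and the vectors $d_{a-1,a}$ distinguish the $n$ diagonal idempotents. So the algebra has $n$ simple modules, and none of them is projective.
\end{proof}

\end{document}
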